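# A short proof of the embedding theorem for weak mixed distributive laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm, Lack and Street embedded the 2-category of weak mixed distributive laws in a 2-category $\mathcal K$ fully faithfully into the 2-category of commutative squares in $\mathcal K$, and characterized the image. We give short proofs of both theorems under the original hypotheses, without using the weak theory of monads. The main point is that "being a morphism of laws" and "preserving a mixed algebra" are instances of one equation, and two factorizations carry each instance to the other.

## 1. The theorems

Throughout, $\mathcal K$ is a 2-category that has Eilenberg–Moore objects for monads and comonads, and in which idempotent 2-cells split. Juxtaposition denotes horizontal composition, and a dot denotes vertical composition.

Let $(t,\mu,\eta)$ be a monad and $(c,\delta,\varepsilon)$ a comonad on an object $K$. For a 2-cell $\lambda:tc\to ct$, put
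$$\kappa=\varepsilon t\cdot\lambda\cdot\eta c:\ c\to t .$$
Then $\lambda$ is a *weak mixed distributive law*, or briefly a *law*, if

- (L1) $\lambda\cdot\mu c=c\mu\cdot\lambda t\cdot t\lambda$,
- (L2) $\delta t\cdot\lambda=c\lambda\cdot\lambda c\cdot t\delta$,
- (L3) $\lambda\cdot\eta c=c\kappa\cdot\delta$,
- (L4) $\varepsilon t\cdot\lambda=\mu\cdot t\kappa$.

Laws are the objects of $\mathsf{Wdl}(\mathcal K)$. A 1-cell $(K,t,c,\lambda)\to(K',t',c',\lambda')$ consists of a monad morphism $(x,\ \xi:t'x\to xt)$ and a comonad morphism $(x,\ \zeta:xc\to c'x)$, with the same $x:K\to K'$, such that
$$c'x(\varepsilon t\cdot\lambda)\cdot c'\xi c\cdot\lambda'xc\cdot t'\zeta c\cdot t'x\delta\;=\;\zeta t\cdot x\lambda\cdot\xi c. \tag{W}$$
A 2-cell is a 2-cell of $\mathcal K$ that is both a monad 2-cell and a comonad 2-cell. These are the definitions of [BLS]. Closure under composition will follow from our proof.

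A *mixed algebra with domain $X$* is a 1-cell $a:X\to K$ with a $t$-action $\alpha:ta\to a$ and a $c$-coaction $\gamma:a\to ca$ such that
$$\gamma\cdot\alpha=c\alpha\cdot\lambda a\cdot t\gamma. \tag{M}$$
With the 2-cells preserving both structures, these form a category $\mathrm{Mix}(X)$.

**Theorem A** ([BLS, Theorems 2.2 and 2.3]). *For every law $\lambda$, the 2-functor $\mathrm{Mix}:\mathcal K^{\mathrm{op}}\to\mathsf{Cat}$ is represented by an object $K^\lambda$. Sending $\lambda$ to the square of forgetful 1-cells on the left below defines a 2-functor $H:\mathsf{Wdl}(\mathcal K)\to\mathcal K^{\mathbf 2\times\mathbf 2}$ that is an isomorphism on each hom-category.*

$$
\begin{array}{ccc}
K^\lambda&\xrightarrow{\ \bar v\ }&K^t\\
{\scriptstyle\bar u}\downarrow&&\downarrow{\scriptstyle u}\\
K^c&\xrightarrow{\ v\ }&K
\end{array}
\qquad\qquad
\begin{array}{ccc}
P&\xrightarrow{\ \bar v\ }&L\\
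{\scriptstyle\bar u}\downarrow&&\downarrow{\scriptstyle u}\\
M&\xrightarrow{\ v\ }&K
\end{array}
$$

**Theorem B** ([BLS, Theorem 3.3]). *A commutative square as on the right is isomorphic to some $H\lambda$ if and only if*

1. *$u$ and $\bar u$ are monadic, say with left adjoints $f$ and $\bar f$;*
2. *$v$ and $\bar v$ are comonadic;*
3. *the mate $\pi:fv\to\bar v\bar f$ of the identity $v\bar u=u\bar v$ has a section.*

Here (co)monadic means that the comparison 1-cell is an isomorphism.

### Previous work

Weak mixed laws are due to Caenepeel and De Groot [CD]. Mixed algebras were described as (co)algebras for a weakly lifted (co)monad by Brzeziński [Br] for modules, and by Böhm [B1, B2] in 2-categories; see also [MW]. Böhm [B3] proved embedding theorems for weak laws between monads. The only proof of Theorems A and B that I know is the one in [BLS]. It has four ingredients:

- Morphisms preserve mixed algebras because they compose. This rests on the auxiliary 2-categories $\mathsf{Mnd}^\iota(\mathcal K)$ and $\mathsf{Cmd}^\pi(\mathcal K)$ of [B1].
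- The object $K^\lambda$ comes from the weak lifting theorem [B1, Proposition 5.7].
- Fullness is a chase around a diagram with twenty vertices. It needs three auxiliary identities, proved by six more diagrams.
- Theorem B is a calculation with mates under four adjunctions.

### What is new

The contribution is the proof. Lemma 3 replaces both the first and the third ingredient by one short argument. A direct check of a universal property, followed by Beck's theorem, replaces the second. In Theorem B, the law is read off from a single coaction transported along the section, and comonadicity of $\bar v$ turns out to follow from the other conditions.

The idempotent that we split is the standard one from the works above. The test algebra in Lemma 3, with its maps from $c$ and to $t$, is the one used in [BLS]. The idea of splitting a non-unital action to obtain a unital one appears in [BLS2] and [G].

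## 2. Conventions and classical facts

For each $X$, the 1-cells $t$ and $c$ induce a monad and a comonad on the ordinary category $\mathcal K(X,K)$. The words *map*, *algebra* and *coalgebra* refer to these categories. *Restriction* means precomposition with a 1-cell $X'\to X$. We write $T=(t,\mu)$ and $C=(c,\delta)$ for the free algebra and the cofree coalgebra on $1_K$.

Besides the Yoneda lemma and elementary facts about adjunctions, we use two classical results.

**Street's lifting theorem** [S, LS]. A monad morphism $(x,\xi)$ acts on algebras by $(a,\alpha)\mapsto(xa,\ x\alpha\cdot\xi a)$, and so lifts $x$ to a 1-cell $K^t\to K'^{t'}$. This defines a fully faithful 2-functor $\mathsf{Mnd}(\mathcal K)\to\mathcal K^{\mathbf 2}$ sending $(K,t)$ to $u:K^t\to K$. The dual holds for comonad morphisms, which act by $(a,\gamma)\mapsto(xa,\ \zeta a\cdot x\gamma)$.

**Beck's theorem** [ML, VI.7]. A right adjoint functor $U$ is monadic if and only if it creates coequalizers of the pairs whose image under $U$ has a split coequalizer.

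A *triple* $(a,\alpha,\gamma)$ consists of maps $\alpha:ta\to a$ and $\gamma:a\to ca$, subject to no axioms. A *homomorphism* is a map preserving both. Mixed algebras are the triples satisfying five equations: two for the action, two for the coaction, and (M). The two sides of each equation are natural with respect to homomorphisms, and functors preserve split monomorphisms and split epimorphisms. Cancellation therefore gives the following principle.

**Inheritance.** If a homomorphism is split monic in $\mathcal K(X,K)$, each of the five equations passes from its target to its source. If it is split epic, each passes from its source to its target.

## 3. Free mixed algebras

For a coalgebra $A=(a,\gamma)$, put
$$\rho=\rho_A=\lambda a\cdot t\gamma:\ ta\to cta,\qquad e=\varepsilon ta\cdot\rho:\ ta\to ta.$$
Both are natural in $A$. Naturality of $\eta$ gives
$$e\cdot\eta a=\kappa a\cdot\gamma. \tag{1}$$

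**Lemma 1.** *A 2-cell $\lambda:tc\to ct$ is a law if and only if, for every coalgebra $A$,*

- (R1) $\rho\cdot\mu a=c\mu a\cdot\lambda ta\cdot t\rho$,
- (R2) $\delta ta\cdot\rho=c\rho\cdot\rho$,
- (R3) $\rho\cdot\eta a=c(e\cdot\eta a)\cdot\gamma$,
- (R4) $e=\mu a\cdot t(e\cdot\eta a)$, *that is, $e$ is an algebra endomorphism of $(ta,\mu a)$.*

*Proof.* For a 2-cell $\varphi:wc\to w'$, put $\varphi_A=\varphi a\cdot w\gamma$. These maps determine $\varphi$, since $\varphi=w'\varepsilon\cdot\varphi_C$. The operation $(-)_A$ turns the two sides of (L$n$) into the two sides of (R$n$). For the right sides of (L2) and (L3), this uses $\delta a\cdot\gamma=c\gamma\cdot\gamma$:
$$c\lambda a\cdot\lambda ca\cdot tc\gamma\cdot t\gamma=c\rho\cdot\rho,\qquad c\kappa a\cdot c\gamma\cdot\gamma=c(e\cdot\eta a)\cdot\gamma.$$
The other six sides need only naturality and (1). ∎

By (R1) and (R2), the triple $(ta,\mu a,\rho)$ satisfies every axiom of a mixed algebra except the counit axiom, which would say $e=1$. Splitting $e$ repairs this.

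**Lemma 2.** *Let $\lambda$ be a law and $A$ a coalgebra. Then $e$ is idempotent. Split it as $e=s\cdot r$, with $r:ta\to\bar a$ and $r\cdot s=1$. Then*
$$FA=(\bar a,\ \bar\alpha,\ \bar\gamma),\qquad \bar\alpha=r\cdot\mu a\cdot ts,\qquad\bar\gamma=cr\cdot\rho\cdot s,$$
*is the free mixed algebra on $A$, with unit $i=r\cdot\eta a$. The maps $r$ and $s$ are homomorphisms between $(ta,\mu a,\rho)$ and $FA$.*

*Proof.* Composing (R2) with $\varepsilon cta$ and with $c\varepsilon ta$ gives $\rho\cdot e=\rho=ce\cdot\rho$. Hence $e\cdot e=e$. Together with (R4), this makes $e$ an idempotent endomorphism of the triple $(ta,\mu a,\rho)$, so $r$ and $s$ are homomorphisms.

Thus $FA$ inherits four of the five equations. The fifth is $\varepsilon\bar a\cdot\bar\gamma=r\cdot e\cdot s=1$. The map $i$ is a coalgebra map, since (R3) gives $\bar\gamma\cdot i=cr\cdot\rho\cdot\eta a=ci\cdot\gamma$.

Let $(b,\beta,\theta)$ be a mixed algebra and $h:A\to(b,\theta)$ a coalgebra map. Let $h^\sharp=\beta\cdot th$, the unique algebra map $ta\to b$ with $h^\sharp\cdot\eta a=h$. By (M) and naturality of $\rho$,
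$$\theta\cdot h^\sharp=c\beta\cdot\rho_{(b,\theta)}\cdot th=ch^\sharp\cdot\rho .$$
So $h^\sharp$ is a homomorphism, and composing this equation with $\varepsilon b$ gives $h^\sharp=h^\sharp\cdot e$. Hence $m=h^\sharp\cdot s$ is a homomorphism with $m\cdot i=h$. Any such homomorphism satisfies $m\cdot r=h^\sharp$, so it equals $h^\sharp\cdot s$. ∎

## 4. Morphisms of laws

Let $\lambda$ and $\lambda'$ be laws, $(x,\xi)$ a monad morphism and $(x,\zeta)$ a comonad morphism. Write $xZ$ for the result of applying these to an algebra or coalgebra $Z$, or to an object carrying both structures.

**Lemma 3.** *Equation* (W) *holds if and only if $xZ$ is a mixed algebra for every mixed algebra $Z$.*

*Proof.* A *link* from a coalgebra $A=(a,\gamma)$ to an algebra $B=(b,\beta)$ is an arbitrary map $h:a\to b$. Put
$$\langle h\rangle=c(\beta\cdot th)\cdot\rho_A:\ ta\to cb.$$
If $j:A_0\to A$ is a coalgebra map and $p:B\to B_1$ is an algebra map, naturality of $\rho$ gives $\langle p\cdot h\cdot j\rangle=cp\cdot\langle h\rangle\cdot tj$.

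The map $xh$ is a link from $xA$ to $xB$, so $\langle xh\rangle'$ is defined using $\lambda'$. Call $h$ *good* if
$$\langle xh\rangle'=\zeta b\cdot x\langle h\rangle\cdot\xi a. \tag{2}$$
Restrictions of good links are good. If $h$ is good, then so is $p\cdot h\cdot j$: compose (2) with $c'xp$ and $t'xj$, and use naturality of $\zeta$ and $\xi$. We need two instances of (2).

*(a) The identity link of a mixed algebra $Z=(a,\alpha,\gamma)$ is good if and only if $xZ$ is mixed.* Indeed, (M) says $\langle 1_a\rangle=\gamma\cdot\alpha$. So (2) reads
$$\langle 1_{xa}\rangle'=(\zeta a\cdot x\gamma)\cdot(x\alpha\cdot\xi a),$$
which is (M) for $xZ$.

*(b) The link $\kappa$ from $C$ to $T$ is good if and only if* (W) *holds.* Indeed, by the definition and naturality of $\xi$,
$$\langle\kappa\rangle=c(\mu\cdot t\kappa)\cdot\lambda c\cdot t\delta,\qquad
\langle x\kappa\rangle'=c'x(\mu\cdot t\kappa)\cdot c'\xi c\cdot\lambda'xc\cdot t'\zeta c\cdot t'x\delta .$$
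Substitute $\mu\cdot t\kappa=\varepsilon t\cdot\lambda$ from (L4). The first expression becomes $\lambda$, by (L2). The second becomes the left side of (W).

It remains to observe that each of these two kinds of link factors through the other:
$$1_a=\alpha\cdot\kappa a\cdot\gamma,\qquad\qquad \kappa=(t\varepsilon\cdot s)\cdot 1_{\bar c}\cdot i. \tag{3}$$
The first equation holds in every mixed algebra, as one sees by composing (M) with $\varepsilon a$ and $\eta a$. In the second, $\bar c$, $s$ and $i$ belong to $FC$, and (1) gives
$$t\varepsilon\cdot s\cdot i=t\varepsilon\cdot e\cdot\eta c=t\varepsilon\cdot\kappa c\cdot\delta=\kappa.$$
In (3), the maps $\gamma$ and $i$ are coalgebra maps, while $\alpha$ and $t\varepsilon\cdot s$ are algebra maps. Hence $\kappa$ is good if and only if the identity link of every mixed algebra is good. Now apply (a) and (b). ∎

## 5. Proof of Theorem A

**Monadicity.** By Lemma 2, the forgetful functor $U:\mathrm{Mix}(X)\to\mathcal K(X,K^c)$ has a left adjoint $F$. The unit is $i$, and the counit at $(b,\beta,\theta)$ is $\beta\cdot s$.

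Suppose that the image under $U$ of a pair $Z_1\rightrightarrows Z_2$ has a split coequalizer $q:UZ_2\to(a,\gamma)$. This is also a split coequalizer in $\mathcal K(X,K)$. So there is a unique action $\alpha$ making $q$ an algebra map, and $q$ is then a coequalizer of algebras. The triple $(a,\alpha,\gamma)$ is mixed by inheritance. A homomorphism coequalizing the pair factors uniquely through $q$, by a map that is both an algebra map and a coalgebra map. By Beck's theorem, $U$ is monadic.

**Representability.** Split $e$ once, for the universal coalgebra $1_{K^c}$. For any other coalgebra $A:X\to K^c$, use the restriction of this splitting along $A$. Then $F$ is given by whiskering with $F(1_{K^c})$, and the unit and counit commute with restriction.

Consequently the monad $UF$ is $\mathcal K(X,\bar t)$ for a monad $\bar t=UF(1_{K^c})$ on $K^c$, and the comparison isomorphisms
$$\mathrm{Mix}(X)\cong\mathcal K(X,K^c)^{\mathcal K(X,\bar t)}\cong\mathcal K\big(X,(K^c)^{\bar t}\big)$$
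are 2-natural in $X$. So $K^\lambda=(K^c)^{\bar t}$ represents $\mathrm{Mix}$, and $\bar u$ is monadic.

**The embedding.** Let $Z$ be the universal mixed algebra, with underlying 1-cell $z:K^\lambda\to K$. A 1-cell $H\lambda\to H\lambda'$ has four components. By Street's theorem, those on $K$, $K^t$ and $K^c$ amount to a monad morphism $(x,\xi)$ and a comonad morphism $(x,\zeta)$.

The fourth component is a mixed $\lambda'$-algebra with domain $K^\lambda$, whose algebra and coalgebra structures are required to be those of $xZ$. It is therefore unique, and it exists exactly when $xZ$ is mixed. Every mixed algebra is a restriction of $Z$, so by Lemma 3 this happens exactly when (W) holds.

Likewise, the first three components of a 2-cell amount to a 2-cell $\omega:x\to y$ that is both a monad 2-cell and a comonad 2-cell. The fourth must be $\omega z:xZ\to yZ$. This is always a homomorphism, being both an algebra map and a coalgebra map.

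Thus forgetting the fourth component is an isomorphism
$$\mathcal K^{\mathbf 2\times\mathbf 2}(H\lambda,H\lambda')\cong\mathsf{Wdl}(\mathcal K)(\lambda,\lambda').$$
It respects identities and all compositions, since these are computed componentwise. So $\mathsf{Wdl}(\mathcal K)$ is a 2-category, and the inverse isomorphisms make $H$ a fully faithful 2-functor. ∎

## 6. Proof of Theorem B

Consider a square with $L=K^t$, $M=K^c$ and $\bar f\dashv\bar u$. Each 1-cell $Z:X\to P$ has an underlying triple, with action from $\bar vZ$ and coaction from $\bar uZ$. The 2-cells between such 1-cells give homomorphisms.

For a coalgebra $A=(a,\gamma)$, write $(\bar a,\bar\alpha,\bar\gamma)$ for the triple of $\bar fA$, and $i:a\to\bar a$ for the unit. By the definition of a mate, $\pi A$ is the algebra map
$$r=\bar\alpha\cdot ti:\ ta\to\bar a.$$
It is the unique algebra map with $r\cdot\eta a=i$.

**Necessity.** In $H\lambda$, the 1-cell $u$ is monadic and $v$ is comonadic by definition, and $\bar u$ is monadic by §5. Reversing 2-cells interchanges $t$ with $c$, (L1) with (L2), and (L3) with (L4). It preserves (M) and the hypotheses on $\mathcal K$. Hence $\bar v$ is comonadic. Finally, $\pi$ is the map $r$ of Lemma 2 at the universal coalgebra, and it has the section $s$.

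**Sufficiency.** We may assume that $L=K^t$ and $M=K^c$. The section of $\pi$ gives algebra maps $s:\bar a\to ta$ with $r\cdot s=1$. Define
$$\rho_A=cs\cdot\bar\gamma\cdot r:\ ta\to cta,\qquad \lambda=ct\varepsilon\cdot\rho_C .$$
The maps $\rho_A$ are natural in $A$ and commute with restriction. Naturality along the coalgebra map $\gamma:A\to Ca$ gives
$$\lambda a\cdot t\gamma=ct\varepsilon a\cdot ct\gamma\cdot\rho_A=\rho_A.$$
So the notation agrees with §3, and $e=\varepsilon ta\cdot\rho=s\cdot r$.

*The triple $(a,\alpha,\gamma)$ of any $Z:X\to P$ satisfies* (M). The counit $q:\bar f\bar uZ\to Z$ is a homomorphism with $q\cdot i=1$. Hence $q\cdot r=\alpha$ and $q=\alpha\cdot s$. Therefore
$$c\alpha\cdot\rho=cq\cdot\bar\gamma\cdot r=\gamma\cdot q\cdot r=\gamma\cdot\alpha .$$

*The 2-cell $\lambda$ is a law.* We apply Lemma 1. Condition (R4) holds because $e=s\cdot r$ is an algebra map. Since $r\cdot s=1$ and $\bar\gamma$ is coassociative,
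$$c\rho\cdot\rho=ccs\cdot c\bar\gamma\cdot\bar\gamma\cdot r=\delta ta\cdot\rho,$$
which is (R2). Since $i$ is a coalgebra map,
$$\rho\cdot\eta a=cs\cdot\bar\gamma\cdot i=c(s\cdot i)\cdot\gamma=c(e\cdot\eta a)\cdot\gamma,$$
which is (R3). Since $r$ and $s$ are algebra maps and $\bar fA$ satisfies (M),
$$\rho\cdot\mu a=cs\cdot\bar\gamma\cdot\bar\alpha\cdot tr=c(s\cdot\bar\alpha)\cdot\lambda\bar a\cdot t(\bar\gamma\cdot r)=c\mu a\cdot\lambda ta\cdot t\rho,$$
which is (R1).

*The square is isomorphic to $H\lambda$.* The triple of $1_P$ is mixed, so it defines a 1-cell $J:P\to K^\lambda$ commuting with the projections to $K^t$ and $K^c$. The maps $r$ and $s$ split $e$, and
$$\bar\alpha=r\cdot\mu a\cdot ts,\qquad\bar\gamma=cr\cdot\rho\cdot s,\qquad i=r\cdot\eta a.$$
So $J\bar fA$ is the free mixed algebra $FA$ of Lemma 2, with the same unit.

Thus $\mathcal K(X,J)$ commutes with the two monadic functors to $\mathcal K(X,K^c)$, with their left adjoints and with the units, and hence also with the counits. The two adjunctions therefore induce the same monad, and $\mathcal K(X,J)$ commutes with their comparison isomorphisms. It is invertible for every $X$, so $J$ is invertible. ∎

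The proof of sufficiency did not use comonadicity of $\bar v$. That condition therefore follows from the others.
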